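\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathscr L_{1|2}}

\title{A short proof of the existence criterion for determinantal point processes with $J$-Hermitian correlation kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a locally compact Polish space $X$, carrying a Radon measure $m$, be the disjoint union of Borel sets $X_1$ and $X_2$. Let $P_1,P_2$ be the corresponding projections in $L^2(X,m)$ and let $J=P_1-P_2$. Lytvynov proved that, under local trace conditions, a $J$-self-adjoint operator $K$ defines a determinantal point process exactly when $\widehat K=KP_1+(1-K)P_2$ lies between $0$ and $1$. We give a short and elementary proof of both implications. Sufficiency comes down to the inequality $\det(1+TU)\ge0$ for Hermitian matrices $T,U$ of norm at most one. Necessity holds because a point of the spectrum of $\widehat K$ outside $[0,1]$ would make the expectation of a strictly positive random variable vanish.
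\end{abstract}

\section{Introduction and preliminaries}

\subsection{Hermitian correlation kernels}

Throughout, $m$ is a Radon measure on a locally compact Polish space $X$, and $\mathcal B_0(X)$ is the family of precompact Borel sets. We write $\Gamma$ for the space of locally finite subsets $\gamma$ of $X$, with the $\sigma$-algebra generated by the counts $|\gamma\cap\Delta|$, $\Delta\in\mathcal B_0(X)$. By a point process we mean a probability measure $\mu$ on $\Gamma$. Its $n$th correlation measure is the symmetric measure $\theta_n$ on $X^n$ such that
\begin{equation}\label{corr}
\int_\Gamma\sum_{\{x_1,\dots,x_n\}\subset\gamma}f(x_1,\dots,x_n)\,\mu(d\gamma)=\frac1{n!}\int_{X^n}f\,d\theta_n
\end{equation}
for all symmetric measurable $f\ge0$. The process is \emph{determinantal with correlation kernel} $K(x,y)$ if, for every $n$, the measure $\theta_n$ has the density
\begin{equation}\label{kn}
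k_n(x_1,\dots,x_n):=\det[K(x_i,x_j)]_{i,j=1}^n
\end{equation}
with respect to $m^{\otimes n}$.

Our Hilbert spaces are complex (real ones may be complexified), and a bounded function is identified with the operator of multiplication by it. For an operator $K$ on $L^2(X,m)$, we put $K^\Delta:=\chi_\Delta K\chi_\Delta$ and regard this as an operator on $L^2(\Delta,m)$. The classical existence criterion reads as follows.

\begin{theorem}[Macchi \cite{Macchi}, Soshnikov \cite{Soshnikov}]\label{MS}
Suppose that $K\ge0$ is bounded and that all $K^\Delta$, $\Delta\in\mathcal B_0(X)$, are trace-class. A determinantal point process with correlation kernel $K(x,y)$ exists if and only if $K\le1$.
\end{theorem}

\subsection{$J$-Hermitian kernels and particle-hole duality}

Fix a Borel splitting $X=X_1\sqcup X_2$, and put $P_i:=\chi_{X_i}$ and $J:=P_1-P_2$. A bounded operator $K$ is \emph{$J$-self-adjoint} if $K^*=JKJ$; its kernel is then called $J$-Hermitian. An equivalent condition is the self-adjointness of
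\begin{equation}\label{hat}
\widehat K:=KP_1+(1-K)P_2=KJ+P_2.
\end{equation}
When $X$ is discrete, passing from $K$ to $\widehat K$ amounts to exchanging particles and holes in $X_2$; see \cite{BOO}. Theorem~\ref{MS} then yields the criterion $0\le\widehat K\le1$. In the continuum no such exchange is available, and yet $J$-Hermitian kernels do arise there. The Whittaker kernel of Borodin and Olshanski is a basic example; see \cite{BQ,Lyt} and the references in these papers.

\subsection{The main result and its earlier proofs}

Answering a question of Olshanski, Lytvynov \cite{Lyt} showed that the discrete criterion holds on every $X$. The purpose of this paper is to give a simple proof of his theorem. We first state it without the convention on the diagonal values $K(x,x)$, which is formula \eqref{adm} below.

\medskip
\noindent\textit{Main result.} Let $K$ be bounded and $J$-self-adjoint. Suppose that, whenever $\Delta_1\subset X_1$ and $\Delta_2\subset X_2$ belong to $\mathcal B_0(X)$, the operators $K^{\Delta_1}$, $K^{\Delta_2}$ are trace-class and $\chi_{\Delta_2}K\chi_{\Delta_1}$ is Hilbert--Schmidt. A determinantal point process with correlation kernel $K(x,y)$ exists if and only if $0\le\widehat K\le1$.
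\medskip

The statement in \cite{Lyt} also assumes $P_iKP_i\ge0$, which we will not need. Two comments on the proof are in order.

The first concerns the known proofs. The one in \cite{Lyt} treats $\|K\|<1$, $\|K\|=1$ and $\|K\|>1$ separately. Sufficiency rests on positivity of the diagonal blocks of $K^\Delta(1-K^\Delta)^{-1}$ and, when $\|K\|=1$, on an existence theorem for $\star$-positive definite correlation measures. Necessity goes through a Schur complement, an auxiliary point process, Lusin's theorem and thinning. Alshehri and Lytvynov \cite{AL} gave a second proof of sufficiency, in which the process is the joint spectral measure of commuting self-adjoint operators in a Fock space. We replace these arguments by two ways of rewriting \eqref{hat}:
\begin{align}
2K-1&=(2\widehat K-1)J,\label{id1}\\
\widehat K-\lambda&=\bigl(1+KJ(P_2-\lambda)^{-1}\bigr)(P_2-\lambda),\qquad\lambda\ne0,1.\label{id2}
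\end{align}
Identity \eqref{id1} leads to sufficiency and \eqref{id2} to necessity, with no division into cases. Besides basic facts on trace-class and Hilbert--Schmidt operators, we use only the Fredholm alternative, Montel's theorem and Kolmogorov's extension theorem. Theorem~\ref{MS} is not used; it is the case $X_2=\varnothing$.

The second concerns borrowed ideas. Building the process from a Fredholm determinant by Kolmogorov's theorem is the scheme of \cite{Macchi,Soshnikov,Lyt}. Our reduction to matrices, by a basis adapted to a partition, is the idea of Goldman's transference principle for Hermitian kernels \cite{Goldman,Lyons}. Finite-dimensional compressions also occur in \cite{Lyt}. Poinas \cite{Poinas} proved that a real matrix $K$ with $\|2K-1\|\le1$ is a correlation kernel on a finite set, and Proposition~\ref{matrix} is the $J$-Hermitian analog of this. He also characterized such kernels on finite sets by the nonvanishing of a family of determinants. Playing a zero of a determinant against a positive expectation is Soshnikov's argument for $K\le1$ in \cite{Soshnikov}; in \cite{Lyt} it serves to exclude $\|K\|>1$. We apply it to the charge $|\gamma\cap\Delta\cap X_1|-|\gamma\cap\Delta\cap X_2|$ instead of the number of particles, and it then gives all of necessity. A similar correspondence between eigenvalues and zeros of a charge generating function appears in fermionic transport \cite{AI}.

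Section~\ref{sec2} develops the little that we need about determinants. Section~\ref{sec3} draws the consequences of \eqref{id1} and \eqref{id2}. The theorems are stated in full and proved in Section~\ref{sec4}.

\section{The extended Fredholm determinant}\label{sec2}

The material of this section is essentially classical; compare \cite[Chapter~9]{Simon}, \cite[Appendix]{BOO} and \cite[Section~2]{Lyt}. We include the proofs.

Fix $\Delta\in\mathcal B_0(X)$ and let $H:=L^2(\Delta,m)$. Denote by $\LL(H)$ the space of Hilbert--Schmidt operators $A$ on $H$ for which $A_{\mathrm{even}}:=P_1AP_1+P_2AP_2$ is trace-class. It contains the trace class and is stable under multiplication by bounded measurable functions. For $A\in\LL(H)$, put $t_1(A):=\Tr A_{\mathrm{even}}$ and $t_l(A):=\Tr A^l$ for $l\ge2$. Note that $t_1(A)=\Tr A$ if $A$ is trace-class. Define $c_0(A):=1$ and
\[
c_n(A):=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{\eta\text{ a cycle of }\sigma}t_{|\eta|}(A),
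\qquad
\Det(1+A):=\sum_{n=0}^\infty c_n(A).
\]
Convergence will be shown in Proposition~\ref{approx}.

Call a measurable integral kernel $A(x,y)$ of $A$ \emph{admissible} if $A(x,x)$ is integrable and
\begin{equation}\label{adm}
\int_\Lambda A(x,x)\,m(dx)=\Tr(\chi_\Lambda A_{\mathrm{even}}\chi_\Lambda)\qquad\text{for all Borel }\Lambda\subset\Delta.
\end{equation}
For such a kernel and any bounded measurable $\varphi\colon\Delta\to\mathbb C$, we have
\begin{equation}\label{series}
c_n(A\varphi)=\frac1{n!}\int_{\Delta^n}\varphi^{\otimes n}\det[A(x_i,x_j)]_{i,j=1}^n\,dm^{\otimes n}.
\end{equation}
Indeed, each term of the determinant factorizes over the cycles of a permutation. A cycle of length one contributes $t_1(A\varphi)$, by \eqref{adm} and uniform approximation of $\varphi$ by step functions. A cycle of length $l\ge2$ is absolutely integrable, because $|A(x,y)|$ is a Hilbert--Schmidt kernel, and contributes $t_l(A\varphi)$.

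For $B$ of finite rank, $\det(1+B)$ denotes the ordinary determinant on any finite-dimensional subspace containing the ranges of $B$ and $B^*$. Applied to a finite set with counting measure, \eqref{series} says that $c_n(B)$ is the sum of the principal minors of order $n$. Hence $\det(1+zB)=\sum_nc_n(B)z^n$.

We say that finite-rank operators $A_N$ \emph{approximate} $A\in\LL(H)$ if $\|A_N-A\|_2\to0$ and $\Tr A_N\to t_1(A)$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If finite-rank orthogonal projections $Q_N$ commute with $J$ and tend strongly to $1$, then $Q_NAQ_N$ approximate $A$, since $\Tr Q_NAQ_N=\Tr Q_NA_{\mathrm{even}}Q_N$.

\begin{proposition}\label{approx}
For $A\in\LL(H)$, the series defining $\Det(1+A)$ converges absolutely. If $A_N$ approximate $A$, then $\det(1+A_N)\to\Det(1+A)$.
\end{proposition}

\begin{proof}
For $B$ of finite rank, apply $s\le e^{s-1}$ to the eigenvalues of $(1+B)^*(1+B)$ to get
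\[
|\det(1+B)|^2\le\exp\Tr(B+B^*+B^*B)\le\exp\bigl(2|\Tr B|+\|B\|_2^2\bigr).
\]
So the polynomials $\det(1+zA_N)$ are bounded on the circle $|z|=2$ by one constant $C$, and Cauchy's estimate gives $|c_n(A_N)|\le C2^{-n}$. For $l\ge2$ the function $t_l$ is continuous in the Hilbert--Schmidt norm. Therefore $c_n(A_N)\to c_n(A)$ for every $n$, and both claims follow by dominated convergence.
\end{proof}

In particular, $\Det$ is the continuous extension of the determinant that is used in \cite{BOO,Lyt}.

\begin{corollary}\label{cor}
Let $A,B\in\LL(H)$.

{\rm(i)} If $\Det(1+A)\ne0$, then $1+A$ is invertible.

{\rm(ii)} $\Det\bigl((1+A)(1+B)\bigr)=\Det(1+A)\Det(1+B)$.
\end{corollary}

\begin{proof}
Let $A_N$ and $B_N$ approximate $A$ and $B$. If $1+A$ is not invertible, the Fredholm alternative gives $f\ne0$ with $Af=-f$. Let $\Pi$ be the orthogonal projection onto $\mathbb Cf$. The operators $A_N+(A-A_N)\Pi$ approximate $A$ and send $f$ to $-f$, so $\Det(1+A)=0$. For (ii), note that $A_NB_N\to AB$ in trace norm, so that $A_N+B_N+A_NB_N$ approximate $A+B+AB$.
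\end{proof}

Finally, we record how to recover the terms of a series like $\sum_nc_n(A\varphi)$ from its sum. By a \emph{partition} we mean a partition of $\Delta$ into finitely many Borel sets $\Lambda_1,\dots,\Lambda_r$, each contained in $X_1$ or in $X_2$. Given one, we write $\psi_z:=\sum_jz_j\chi_{\Lambda_j}$ for $z\in\mathbb C^r$.

\begin{lemma}\label{boxes}
Let $\nu_n$ be symmetric complex measures on $\Delta^n$, with $\nu_0$ a number, such that $G(\psi):=\sum_{n\ge0}\frac1{n!}\int\psi^{\otimes n}\,d\nu_n$ converges for all step functions $\psi$. Then $G$ determines the $\nu_n$. If, for every partition, $z\mapsto G(\psi_z)$ is entire with nonnegative Taylor coefficients at $0$, then all $\nu_n\ge0$.
\end{lemma}

\begin{proof}
The coefficient of $t^n$ in $G(t\psi_z)$ is a homogeneous polynomial in $z$. By symmetry, its coefficient of $z_{j_1}\cdots z_{j_n}$ is a positive multiple of $\nu_n(\Lambda_{j_1}\times\dots\times\Lambda_{j_n})$. As the partition varies, the finite disjoint unions of such boxes form an algebra generating the Borel sets of $\Delta^n$. Now apply the monotone class theorem.
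\end{proof}

\section{$J$-self-adjoint operators}\label{sec3}

We begin with matrices.

\begin{proposition}\label{matrix}
Let $J=P_1-P_2$ be a diagonal $N\times N$ matrix with diagonal entries $\pm1$, and let the matrix $K$ satisfy $0\le\widehat K\le1$. Put $Z:=\operatorname{diag}(z_1,\dots,z_N)$. Then the polynomial $\det(1+K(Z-1))$ has nonnegative coefficients.
\end{proposition}

\begin{proof}
Expand $\det(1-K+KZ)$ by linearity in the columns. The coefficient of $\prod_{j\in S}z_j$ is the determinant of the matrix whose $j$th column is that of $K$ for $j\in S$ and that of $1-K$ otherwise. Let $E$ be diagonal, with entries $1$ on $S$ and $-1$ off $S$. By \eqref{id1}, the matrix in question is
\[
\tfrac12\bigl(1+(2K-1)E\bigr)=\tfrac12(1+TU),\qquad T:=2\widehat K-1,\quad U:=JE.
\]
Both $T$ and $U$ are Hermitian and have norm at most $1$. The polynomial $p(t):=\det(1+tTU)$ is real for real $t$, since $\overline{p(t)}=\det(1+tUT)=p(t)$. It has no zero in $[0,1)$, since there $\|tTU\|<1$. As $p(0)=1$, we get $p(1)\ge0$.
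\end{proof}

In the next two propositions, $H=L^2(\Delta,m)$ as in Section~\ref{sec2}.

\begin{proposition}\label{positive}
Let $K\in\LL(H)$ and $0\le\widehat K\le1$. For every partition, the function $F(z):=\Det(1+K(\psi_z-1))$ is entire, and its Taylor coefficients at $0$ are nonnegative.
\end{proposition}

\begin{proof}
Choose an orthonormal basis in each $L^2(\Lambda_j,m)$. Together they form a basis of $H$ in which $J$ and all $\psi_z$ are diagonal. Let $Q_N$ project onto the span of the first $N$ basis vectors (onto $H$, if $N>\dim H$). The matrix $K_N:=Q_NKQ_N$ on $Q_NH$ satisfies $\widehat{K_N}=Q_N\widehat KQ_N$, so $0\le\widehat{K_N}\le1$. By Proposition~\ref{matrix}, the polynomial
\[
F_N(z):=\det\bigl(1+K_N(\psi_z-1)\bigr)=\det\bigl(1+Q_NK(\psi_z-1)Q_N\bigr)
\]
has nonnegative coefficients. By Proposition~\ref{approx}, $F_N\to F$ pointwise. The sequence is locally bounded, because $|F_N(z)|\le F_N(R,\dots,R)$ when all $|z_j|\le R$. By Montel's theorem the convergence is locally uniform, so $F$ is entire and the Taylor coefficients converge.
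\end{proof}

\begin{proposition}\label{spectrum}
Let $K\in\LL(H)$ be $J$-self-adjoint. Suppose that $\Det(1+K(\psi-1))\ne0$ for all functions $\psi=qP_1+q^{-1}P_2$ with $q>0$. Then $0\le\widehat K\le1$.
\end{proposition}

\begin{proof}
Let $\lambda\in\mathbb R\setminus[0,1]$ and take $q:=1-1/\lambda>0$. Then
\[
\psi-1=-\frac1\lambda P_1+\frac1{\lambda-1}P_2=J(P_2-\lambda)^{-1}.
\]
By Corollary~\ref{cor}(i), both factors on the right of \eqref{id2} are invertible. Thus the spectrum of the self-adjoint operator $\widehat K$ lies in $[0,1]$.
\end{proof}

Now let $K$ be a bounded operator on $L^2(X,m)$. We say that $K$ is \emph{locally in} $\LL$ if $K^\Delta\in\LL(L^2(\Delta,m))$ for all $\Delta\in\mathcal B_0(X)$. For $J$-self-adjoint $K$, this is exactly the assumption of the main result. A kernel of $K$ is \emph{admissible} if its restriction to each $\Delta^2$ is admissible for $K^\Delta$. The kernels chosen in \cite{Lyt} are of this kind.

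\begin{lemma}\label{kernel}
A $J$-self-adjoint operator $K$ that is locally in $\LL$ has an admissible kernel.
\end{lemma}

\begin{proof}
Cut $X$ into countably many precompact Borel cells, each inside $X_1$ or $X_2$, so that a compact set meets only finitely many. For distinct cells $D,D'$, use on $D\times D'$ any kernel of the Hilbert--Schmidt operator $\chi_DK\chi_{D'}$. The operator $K^D$ is self-adjoint and trace-class. Let $\lambda_j$ be its eigenvalues, and choose versions $e_j$ of its orthonormal eigenfunctions with $\sum_j|\lambda_j||e_j(x)|^2<\infty$ everywhere. On $D^2$ use the kernel $\sum_j\lambda_je_j(x)\overline{e_j(y)}$. For $\Lambda\subset D$ both sides of \eqref{adm} equal $\sum_j\lambda_j\int_\Lambda|e_j|^2\,dm$, and both sides are additive in $\Lambda$.
\end{proof}

\section{Main results}\label{sec4}

Let $K$ be locally in $\LL$, with an admissible kernel, and define $k_n$ by \eqref{kn}, with $k_0:=1$. By \eqref{series}, for $\Delta\in\mathcal B_0(X)$ and bounded measurable $\varphi$ on $\Delta$,
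\begin{equation}\label{Detk}
\Det(1+K^\Delta\varphi)=\sum_{n=0}^\infty\frac1{n!}\int_{\Delta^n}\varphi^{\otimes n}k_n\,dm^{\otimes n}.
\end{equation}
On the other hand, for any point process $\mu$, multiplying out the product and using \eqref{corr} gives
\begin{equation}\label{expand}
\int_\Gamma\prod_{x\in\gamma\cap\Delta}(1+\varphi(x))\,\mu(d\gamma)=\sum_{n=0}^\infty\frac1{n!}\int_{\Delta^n}\varphi^{\otimes n}\,d\theta_n
\end{equation}
when $\varphi\ge0$. If either side is finite for all positive constants $\varphi$, then \eqref{expand} extends to all bounded $\varphi$ by dominated convergence. Compare \eqref{Detk} with \eqref{expand} and use Lemma~\ref{boxes}. We see that \emph{$\mu$ is determinantal with correlation kernel $K(x,y)$ if and only if}
\begin{equation}\label{bog}
\int_\Gamma\prod_{x\in\gamma\cap\Delta}\psi(x)\,\mu(d\gamma)=\Det\bigl(1+K^\Delta(\psi-1)\bigr)
\end{equation}
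\emph{for all $\Delta\in\mathcal B_0(X)$ and all bounded measurable $\psi$ on $\Delta$.} For $\psi=\psi_z$, the left side is the joint generating function of the counts $|\gamma\cap\Lambda_j|$. Hence \eqref{bog} determines the law of $\gamma\cap\Delta$.

\begin{theorem}\label{suff}
Let $K$ be a bounded $J$-self-adjoint operator on $L^2(X,m)$ with $0\le\widehat K\le1$. Suppose that $K^\Lambda$ is trace-class for every $\Lambda\in\mathcal B_0(X)$ contained in $X_1$ or in $X_2$. Then $K$ is locally in $\LL$, and each admissible kernel of $K$ is the correlation kernel of a unique point process $\mu$. This process satisfies \eqref{bog}.
\end{theorem}

\begin{proof}
For precompact $\Lambda\subset X_1$, we have $K\chi_\Lambda=\widehat K\chi_\Lambda$. Since $\widehat K^2\le\widehat K$, it follows that $\|K\chi_\Lambda\|_2^2\le\Tr K^\Lambda<\infty$. For $\Lambda\subset X_2$ the same holds with $1-\widehat K$ in place of $\widehat K$. So $K$ is locally in $\LL$.

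Fix $\Delta\in\mathcal B_0(X)$. Since $\widehat{K^\Delta}=(\widehat K)^\Delta$, Proposition~\ref{positive} applies to $K^\Delta$. For every partition, $F(z)$ has nonnegative Taylor coefficients, and therefore so does $F(1+z_1,\dots,1+z_r)=\Det(1+K^\Delta\psi_z)$. By \eqref{Detk} and Lemma~\ref{boxes}, $k_n\ge0$ a.e.\ on $\Delta^n$. Consequently,
\[
\sum_{n=0}^\infty\frac{C^n}{n!}\int_{\Delta^n}|k_n|\,dm^{\otimes n}=\Det(1+CK^\Delta)<\infty\qquad\text{for all }C>0.
\]
This allows us to put $\varphi=\psi-1$ in \eqref{Detk}, multiply out and rearrange. The result is
\begin{equation}\label{Detd}
\Det\bigl(1+K^\Delta(\psi-1)\bigr)=\sum_{n=0}^\infty\frac1{n!}\int_{\Delta^n}\psi^{\otimes n}d_n\,dm^{\otimes n},
\end{equation}
where the symmetric functions $d_n$ are given by the $L^1$-convergent series
\[
d_n(x):=\sum_{l=0}^\infty\frac{(-1)^l}{l!}\int_{\Delta^l}k_{n+l}(x,y)\,m^{\otimes l}(dy),\qquad x\in\Delta^n.
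\]
For $\psi=\psi_z$ the left side of \eqref{Detd} is $F(z)$, so Lemma~\ref{boxes} gives $d_n\ge0$ a.e. Moreover, $d_n(x)=0$ when two coordinates of $x$ coincide, because the determinants $k_{n+l}(x,y)$ then vanish.

Let $\mu_\Delta$ be the sum over $n\ge0$ of the images of $\frac1{n!}d_n\,m^{\otimes n}$ under $(x_1,\dots,x_n)\mapsto\{x_1,\dots,x_n\}$. Then \eqref{Detd} says that $\mu_\Delta$ satisfies \eqref{bog} for our set $\Delta$. Taking $\psi=1$ shows that $\mu_\Delta$ is a probability measure.

If $\Delta'\subset\Delta$ and $\psi=1$ outside $\Delta'$, then by \eqref{Detk} the right side of \eqref{bog} is the same for $\Delta$ and $\Delta'$. Hence $\mu_{\Delta'}$ is the image of $\mu_\Delta$ under $\gamma\mapsto\gamma\cap\Delta'$. Apply Kolmogorov's extension theorem along an increasing sequence of compact sets whose interiors cover $X$. It gives a unique point process $\mu$ under which each $\gamma\cap\Delta$ has law $\mu_\Delta$, that is, a unique $\mu$ satisfying \eqref{bog}.
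\end{proof}

\begin{remark}
The two explicit formulas in \cite[Theorem~2]{Lyt} follow at once. For real bounded $\varphi$ vanishing outside $\Delta$, the operators $K^\Delta\varphi$ and $\sgn(\varphi)\sqrt{|\varphi|}K\sqrt{|\varphi|}$ have the same $t_l$, by cyclicity of the trace. So, by \eqref{bog}, the Bogoliubov functional of $\mu$ is
\[
\int_\Gamma\prod_{x\in\gamma}(1+\varphi(x))\,\mu(d\gamma)=\Det\bigl(1+\sgn(\varphi)\sqrt{|\varphi|}\,K\sqrt{|\varphi|}\bigr).
\]
Next, suppose that $1-K^\Delta$ is invertible, as it is when $\|K\|<1$, and put $L:=K^\Delta(1-K^\Delta)^{-1}$. This operator is $J$-self-adjoint and Hilbert--Schmidt. Since $L=K^\Delta+K^\Delta L$, it lies in $\LL$, and Lemma~\ref{kernel} provides an admissible kernel. We have $1+K^\Delta(\psi-1)=(1-K^\Delta)(1+L\psi)$. Hence Corollary~\ref{cor}(ii), \eqref{series}, \eqref{Detd} and Lemma~\ref{boxes} show that the local densities of $\mu$ in $\Delta$ are
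\[
d_0=\Det(1-K^\Delta),\qquad d_n(x_1,\dots,x_n)=\Det(1-K^\Delta)\det[L(x_i,x_j)]_{i,j=1}^n\quad\text{a.e.}
\]
\end{remark}

It remains to prove the converse, which completes the main result.

\begin{theorem}\label{nec}
Let $K$ be a bounded $J$-self-adjoint operator on $L^2(X,m)$ that is locally in $\LL$, and let $K(x,y)$ be an admissible kernel. A determinantal point process with this correlation kernel exists if and only if $0\le\widehat K\le1$, and it is then unique.
\end{theorem}

\begin{proof}
Sufficiency and uniqueness are contained in Theorem~\ref{suff}. Conversely, suppose that the process exists, and let $\Delta\in\mathcal B_0(X)$. For $\psi=qP_1+q^{-1}P_2$ with $q>0$, the integrand in \eqref{bog} is strictly positive, so $\Det(1+K^\Delta(\psi-1))>0$. Proposition~\ref{spectrum} gives $0\le(\widehat K)^\Delta\le1$. Thus $0\le(\widehat Kf,f)\le\|f\|^2$ for all compactly supported $f\in L^2(X,m)$, and these functions are dense.
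\end{proof}

\end{document}
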